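# Jacobi's bound by counting equations and unknowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Ollivier's *Jacobi's bound*. The order of a strongly quasi-regular component of a square differential system is at most the tropical determinant of its order matrix, with equality exactly when Jacobi's truncated determinant does not vanish. Both assertions follow from rank–nullity, applied to two consecutive truncations of the linearized system. The proof uses no elimination, characteristic sets, normal forms or noncommutative determinants, and it does not assume the linear case.

## 1. The theorem

Let $F$ be an ordinary differential field of characteristic $0$, and let $R=F\{x_1,\dots,x_n\}$ be the polynomial ring in the derivatives $x_j^{(k)}$, $k\ge0$. Write $\partial_{j,k}=\partial/\partial x_j^{(k)}$, with $\partial_{j,k}=0$ if $k<0$.

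Let $P_1,\dots,P_n\in R$, and let $[P]$ be the ideal generated by all the derivatives $P_i^{(l)}$. The *components* of the system are the prime differential ideals in the irredundant decomposition of $\sqrt{[P]}$. Fix a component $\mathfrak p$. Taking $s$ in every other component but not in $\mathfrak p$, we see that

$$\text{for each } f\in\mathfrak p \text{ there are } s\notin\mathfrak p \text{ and } m\ge1 \text{ with } (sf)^m\in[P]. \tag{1}$$

Let $K$ be the fraction field of $R/\mathfrak p$. The *order* of $\mathfrak p$ is $\operatorname{ord}\mathfrak p=\operatorname{trdeg}_FK$. Let $V$ be the $K$-vector space of all arrays $v=(v_{j,k})_{1\le j\le n,\;k\ge0}$ with entries in $K$. The images of the $x_j^{(k)}$ form an array $\xi$, and $f\in\mathfrak p$ if and only if $f(\xi)=0$. Each $f\in R$ defines a linear form on $V$,

$$df(v)=\sum_{j,k}(\partial_{j,k}f)(\xi)\,v_{j,k}.$$

The component is *strongly quasi-regular* if the forms $dP_i^{(l)}$, for $1\le i\le n$ and $l\ge0$, are linearly independent over $K$ [10, Def. 84].

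An *order matrix* is any matrix of elements $a_{ij}\in\mathbb Z\cup\{-\infty\}$ such that

$$\partial_{j,k}P_i\in\mathfrak p\qquad\text{for all } k>a_{ij}. \tag{2}$$

Its *Jacobi number* and *truncated determinant* are

$$\mathcal O=\max_{\sigma\in S_n}\sum_i a_{i\sigma(i)},\qquad 
\nabla=\sum_{\sigma\text{ optimal}}\operatorname{sgn}(\sigma)\prod_i\partial_{\sigma(i),\,a_{i\sigma(i)}}P_i,$$

where a permutation is *optimal* if it attains the maximum.

**Theorem.** *Let $\mathfrak p$ be a strongly quasi-regular component of $P_1,\dots,P_n$. For every order matrix:*

1. *$\operatorname{ord}\mathfrak p\le\mathcal O$. In particular, the order is finite and $\mathcal O\ne-\infty$.*
2. *$\operatorname{ord}\mathfrak p=\mathcal O$ if and only if $\nabla\notin\mathfrak p$.*

The smallest order matrix, $a_{ij}=\max\{k:\partial_{j,k}P_i\notin\mathfrak p\}$ with $\max\emptyset=-\infty$, gives Ollivier's Theorem 94 [10], in which orders are taken relative to the component. The choice $a_{ij}=\operatorname{ord}_{x_j}P_i$, with $-\infty$ for an absent variable, gives the classical strong bound.

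## 2. Earlier proofs and what is new

The bound and the equality criterion were stated by Jacobi [6]. Ritt [13] proved the bound for linear systems and for $n=2$. Kondratieva, Mikhalev and Pankratiev [8] proved it under the independence hypothesis above, using Johnson's linearization [7]. Without a regularity hypothesis the bound is, to my knowledge, still a conjecture, and this note does not address that case.

The other closest arguments are the following.

- **Ollivier [10]** proves the theorem as stated. He linearizes using characteristic sets and standard bases, and excludes $\mathcal O=-\infty$ by Kőnig's theorem. He then performs row operations until the truncated determinant is nonzero, passes to constant coefficients, and counts the solutions of the resulting system.
- **Ollivier and Sadik [11]** prove a smooth analogue of both parts. Theirs is the shortest earlier argument for both parts that I know. Starting from the output of Jacobi's assignment algorithm, they construct a normal form when $\nabla\neq0$. When $\nabla=0$, they construct a partial normal form, use it to produce an equivalent quasi-regular system with smaller Jacobi number, and argue by induction.
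- **D'Alfonso, Jeronimo, Massaccesi and Solernó [2]** obtain a Jacobi bound for quasi-regular systems by analysing the ranks of block Jacobian matrices.
- **Dupuy and Zureick-Brown [3]** prove the inequality for generically reduced components of finite order. They use characteristic sets and generic smoothness to reduce it to Ritt's linear theorem, which they cite together with a repair of its proof.
- For **linear systems**, both parts have counterparts in the theory of the Dieudonné determinant of pseudodifferential operators. See Hufford [5] and [1, Thm. 4.7].

(For [5], [8] and [13], I rely on the accounts in [1], [3] and [10].)

The contribution of this note is the proof, which never transforms the system. We truncate the linearized equations so that, at every level, the unknowns outnumber the equations by exactly $\mathcal O$. This count is familiar when $\nabla\notin\mathfrak p$, from Jacobi's normal forms and Pryce's structural analysis [12]. The point here is that the truncated solution spaces have dimension $\mathcal O$ **whether or not $\nabla$ vanishes**. The restriction map between consecutive spaces has the same kernel as a fixed $n\times n$ matrix with determinant $\nabla(\xi)$. So either every restriction is bijective, or every restriction loses dimension. This dichotomy gives both parts at once, and replaces the normal forms, the induction on $\mathcal O$ and the separate linear theorem.

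The preparatory steps use known ideas, and are proved in full. Step 1 is the formal implicit function theorem. The weights in Step 2 are Jacobi's canon, or equivalently Egerváry's cover [4], obtained by the usual path construction (compare [10, §3.7]). The commutation rule in Step 3 is used in the same way in [11].

Beyond linear algebra, we use one textbook fact: in characteristic $0$, an $F$-linear derivation $K\to K$ can be prescribed freely on a transcendence basis and is determined by those values [9, Ch. VIII, §5].

## 3. The proof

Let

$$T=\{v\in V:\ dP_i^{(l)}(v)=0\text{ for all } i,l\}.$$

Dimensions are over $K$, and every infinite dimension is written $\infty$.

### Step 1. The order equals $\dim T$

The $F$-linear derivations $R\to K$ are the maps $f\mapsto df(v)$ with $v\in V$. Those that vanish on $\mathfrak p$ correspond bijectively, by the quotient rule, to the $F$-linear derivations of $K$. By the fact just quoted,

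$$\operatorname{ord}\mathfrak p=\dim\{v\in V:\ df(v)=0\text{ for all } f\in\mathfrak p\}. \tag{3}$$

This space is contained in $T$. For the converse, let $v\in T$ and $f\in\mathfrak p$. By (1), some $(sf)^m$ with $s\notin\mathfrak p$ lies in the ideal generated by a finite tuple $g=(g_1,\dots,g_r)$ of distinct $P_i^{(l)}$. By independence, $dg:V\to K^r$ is onto.

Regard the $x_j^{(k)}$ as independent variables. We construct an array $\gamma=\xi+\varepsilon v+\cdots$ over $K[[\varepsilon]]$ with $g(\gamma)=0$. Start with $\gamma_1=\xi+\varepsilon v$, for which $g(\gamma_1)\equiv0\pmod{\varepsilon^2}$. If $q\ge2$ and $g(\gamma_{q-1})\equiv\varepsilon^qe\pmod{\varepsilon^{q+1}}$ with $e\in K^r$, choose $w\in V$ with $dg(w)=-e$ and put $\gamma_q=\gamma_{q-1}+\varepsilon^qw$. Taylor's formula gives $g(\gamma_q)\equiv0\pmod{\varepsilon^{q+1}}$. Let $\gamma$ be the limit of the $\gamma_q$.

Now $(s(\gamma)f(\gamma))^m=0$ in the domain $K[[\varepsilon]]$, and $s(\gamma)$ has constant term $s(\xi)\ne0$. Hence $f(\gamma)=0$. Its coefficient of $\varepsilon$ is $df(v)$, so $df(v)=0$. Thus $\operatorname{ord}\mathfrak p=\dim T$.

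### Step 2. Weights

Until Step 5, assume that all the $a_{ij}$ are integers, possibly negative. Renumber the variables so that the identity permutation is optimal. This changes $\nabla$ at most by a sign.

Give the arc $i\to j$ the length $a_{ij}-a_{jj}$. No cycle has positive length, since the corresponding cyclic permutation would beat the identity. So there is a greatest length $c_j\ge0$ of a walk ending at $j$, the empty walk being allowed. Appending an arc shows that $c_j\ge c_i+a_{ij}-a_{jj}$. With $b_j=c_j+a_{jj}$, we obtain

$$a_{ij}\le b_j-c_i,\qquad \sum_jb_j-\sum_ic_i=\mathcal O. \tag{4}$$

Define an $n\times n$ matrix over $K$ by $J_{ij}=(\partial_{j,\,b_j-c_i}P_i)(\xi)$. By (4), a permutation $\sigma$ is optimal exactly when $a_{i\sigma(i)}=b_{\sigma(i)}-c_i$ for all $i$. For any other $\sigma$, one of these inequalities is strict, and the corresponding $J_{i\sigma(i)}$ vanishes by (2). Therefore

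$$\det J=\nabla(\xi).$$

### Step 3. The shape of the linearized equations

For all $f\in R$ and $k\in\mathbb Z$, the chain rule gives

$$\partial_{j,k}(f')=(\partial_{j,k}f)'+\partial_{j,k-1}f. \tag{5}$$

Suppose that $\partial_{j,k}f\in\mathfrak p$ for all $k>t$. Since $\mathfrak p$ is closed under differentiation, (5) shows that $\partial_{j,k}(f')\in\mathfrak p$ for all $k>t+1$, and that $\partial_{j,t+1}(f')\equiv\partial_{j,t}f\pmod{\mathfrak p}$. Apply this $l$ times, starting from $f=P_i$ and $t=b_j-c_i$. We find:

> $(\ast)$ The form $dP_i^{(l)}$ involves only the $v_{j,k}$ with $k\le b_j-c_i+l$. The coefficient of $v_{j,\,b_j-c_i+l}$ is $J_{ij}$.

### Step 4. The count

For $N\ge\max(0,-b_1,\dots,-b_n)$, consider

$$\text{the unknowns } v_{j,k}\quad(0\le k<b_j+N)\qquad\text{and the equations } dP_i^{(l)}(v)=0\quad(0\le l<c_i+N).$$

By $(\ast)$, these equations involve only these unknowns. They are independent by hypothesis, so their solution space $T_N$ satisfies

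$$\dim T_N=\sum_j(b_j+N)-\sum_i(c_i+N)=\mathcal O.$$

Passing from $N$ to $N+1$ adds $n$ unknowns $w_j=v_{j,\,b_j+N}$ and $n$ equations. Forgetting the new unknowns defines a linear map

$$\pi_N:T_{N+1}\longrightarrow T_N.$$

When the old unknowns are zero, the old equations hold, and by $(\ast)$ the new ones read $Jw=0$. Hence

$$\ker\pi_N\cong\ker J.$$

An element of $T$ is the same thing as a sequence of elements of the $T_N$ compatible with the maps $\pi_N$. There are two cases.

- **$\nabla\notin\mathfrak p$.** Each $\pi_N$ is injective between spaces of dimension $\mathcal O$, hence bijective. So $T\cong T_N$ and $\dim T=\mathcal O$.
- **$\nabla\in\mathfrak p$.** Each $\pi_N$ has rank $\mathcal O-\dim\ker J<\mathcal O$. Finitely many independent elements of $T$ remain independent when truncated to $T_N$ for $N$ large, and their truncations lie in the image of $\pi_N$. So $\dim T\le\mathcal O-\dim\ker J<\mathcal O$.

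By Step 1, this proves the theorem for integer order matrices.

### Step 5. Entries equal to $-\infty$

Replace each such entry by $-M$, where the integer $M$ exceeds the sum of the absolute values of the finite entries. Condition (2) still holds. By the integer case, the new Jacobi number is at least $\operatorname{ord}\mathfrak p\ge0$. A permutation that uses a replaced entry has negative sum, so it is not optimal. The replacement therefore changes neither the set of optimal permutations, nor $\mathcal O$, nor $\nabla$. The theorem follows. $\blacksquare$

## 4. Complements

Nothing in this section is needed for the theorem.

**The singular case.** Step 4 proves slightly more than was stated:

$$\operatorname{ord}\mathfrak p\le\mathcal O-\dim\ker J.$$

To see how dimension is lost, take $P_1=x_1''+x_2'+x_1$ and $P_2=x_1'+x_2$ [10, Ex. 100]. Here $\mathcal O=2$, $c=(0,1)$, $b=(2,1)$, and every entry of $J$ is $1$. Each $T_N$ is a plane with coordinates $v_{1,N}$ and $v_{1,N+1}$, on which $v_{1,k}=0$ for $k<N$. The two free parameters move off to infinity as $N$ grows, and $T=0$.

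**Other forms of the hypothesis.** Let $W$ be the $K$-span of the $dP_i^{(l)}$. The component $\mathfrak p$ is *quasi-regular* if $df\in W$ for all $f\in\mathfrak p$ [10, Def. 84]. It is *generically reduced* if $[P]R_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$. A second count shows that the theorem covers both notions, and hence the main theorem of [3]. For the quasi-regular case, compare [10, Lemma 85].

**Proposition.** *A component of finite order that is quasi-regular or generically reduced is strongly quasi-regular. Both parts of the theorem therefore hold for it.*

*Proof.* If $\mathfrak p$ is generically reduced and $f\in\mathfrak p$, then $sf\in[P]$ for some $s\notin\mathfrak p$. Hence $s(\xi)\,df=d(sf)\in W$. So we may assume that $\mathfrak p$ is quasi-regular. Then (3) gives $\dim T=\operatorname{ord}\mathfrak p<\infty$.

Let $\Omega$ be the span of the $dx_j^{(k)}$. The space $\Omega/W$ is finite-dimensional, because its dual is $T$. Let $\Omega_N$ be the span of the $dx_j^{(k)}$ with $k<N$, and let $W_N$ be the span of the $dP_i^{(l)}$ with $l<N$. Choose $r\ge1$ with $\Omega=\Omega_r+W$, and then $h$ with $\Omega_{r+1}\subseteq\Omega_r+W_h$.

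Differentiate forms by the rule $(u\,dx_j^{(k)})'=u'\,dx_j^{(k)}+u\,dx_j^{(k+1)}$ for $u\in K$. By (5), $(df)'=d(f')$. Differentiating and using induction on $N$, we get

$$\Omega_{r+N}\subseteq\Omega_r+W_{h+N},\qquad\text{so}\qquad\dim W_{h+N}\ge nN.$$

Thus, for every $N$, the linear relations among the $n(h+N)$ forms spanning $W_{h+N}$ make up a space of dimension at most $nh$. But one nontrivial relation would give infinitely many independent relations, because each differentiation raises by one the largest $l$ that occurs. So there is no nontrivial relation. $\blacksquare$
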